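\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\U{\mathcal U}\def\T{\mathcal T}\def\D{\mathcal D}\def\B{\mathcal B}\def\G{\mathcal G}
\def\P{\mathbf P}\def\W{\mathbf W}\def\m{\mathfrak m}
\def\eps{\varepsilon}
\DeclareMathOperator{\Capa}{cap}\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\len}{len}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Multiple points of the scaling limit\\ of the three-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling limit of the uniform spanning tree of $\Z^3$ is a real tree with a continuous map onto $\R^3$. We show that the triple points of this map have Hausdorff dimension exactly two, that quadruple points exist, and that the multiplicity is bounded. We also prove that the map is injective on the trunk of the tree, and that leaves touch the trunk on a set of dimension exactly one. It follows that the image of the trunk contains simple closed curves, which confirms a prediction of Angel, Croydon, Hernandez-Torres and Shiraishi.
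\end{abstract}

\section{Introduction}

This article is about the uniform spanning tree (UST) $\U$ of $\Z^3$, and the way in which its scaling limit fills space. Pemantle \cite{Pem} constructed $\U$ and showed that it is a one-ended tree. Wilson's algorithm \cite{Wil,BLPS} builds it from loop-erased random walks (LERWs). In three dimensions the LERW has a scaling limit \cite{Koz} and a growth exponent $\beta$ \cite{Shi}. The value of $\beta$ is not known: Lawler \cite{La99} proved that $1<\beta\le5/3$, and Cai \cite{Cai} recently showed that $\beta\ge3/2$. The scaling limit of the whole tree was obtained by Angel, Croydon, Hernandez-Torres and Shiraishi \cite{ACHS}.

To describe their result, let $d_\U$ be the graph metric on $\U$, $\mu_\U$ the counting measure, and $\phi_\U$ the embedding in $\R^3$. By \cite[Theorem 1.1]{ACHS}, the laws of $(\U,\delta^\beta d_\U,\delta^3\mu_\U,\delta\phi_\U,0)$, $\delta\in(0,1]$, are tight in a Gromov--Hausdorff-type topology, and converge along $\delta=2^{-n}$. Throughout, $(\T,d,\mu,\phi,\rho)$ is any subsequential limit as $\delta\to0$. Thus $\T$ is a one-ended real tree and $\phi:\T\to\R^3$ is continuous. The \emph{degree} of $p\in\T$ is the number of components of $\T\setminus\{p\}$. Points of degree one are \emph{leaves}, and the others form the \emph{trunk} $\T^\circ$. We set
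\[\D_k=\{z\in\R^3:\ \#\phi^{-1}(z)\ge k\},\]
and write $\dim$ for Hausdorff dimension.

In the plane, duality gives a complete picture \cite{Sch,BCK17}. The multiple points are those of the dual trunk, which is disjoint from the trunk. The triple points are the countably many dual branch points, and there are no quadruple points. The image of the trunk is a topological tree.

There is no dual tree in three dimensions. In the discussion following \cite[Theorem 1.6]{ACHS}, it is predicted that $\phi(\T^\circ)$ is no longer a topological tree, and the study of the multiplicities of $\phi$ and of the dimensions of the corresponding sets is left for future work. It is also announced there, with the proof deferred, that the maximal degree in $\T$ is three. As far as we know, no proofs on these questions have appeared. Our first result describes the points of high multiplicity.

\begin{theorem}\label{T1}
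There are constants $\chi>0$ and $k_0<\infty$ such that the following hold almost surely.\\
(a) $\dim(\D_3\cap O)=2$ for every non-empty open set $O\subseteq\R^3$.\\
(b) $\D_4$ is dense in $\R^3$, and $\dim\D_4\le2-\chi$.\\
(c) $\D_{k_0}$ is empty.
\end{theorem}

In particular, the points with exactly three preimages have dimension two. The second result concerns the trunk. Its first part includes the degree bound announced in \cite{ACHS}, and extends the theorem of Sapozhnikov and Shiraishi \cite{SS} that the limit of a single LERW is a simple curve.

\begin{theorem}\label{T2}
The following hold almost surely.\\
(a) The map $\phi$ is injective on $\T^\circ$. Every point of $\T$ has degree at most three, and no point of degree three is mapped into $\D_2$.\\
(b) $\dim(\phi(\T^\circ)\cap\D_2\cap O)=1$ for every non-empty open set $O\subseteq\R^3$.
\end{theorem}

So the trunk never touches itself, but it is touched by leaves. Each such contact closes a loop, and this settles the prediction above.

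\begin{corollary}\label{C1}
Almost surely, every non-empty open subset of $\R^3$ meets a simple closed curve contained in $\phi(\T^\circ)$. In particular, $\phi(\T^\circ)$ is not a topological tree.
\end{corollary}

The dimensions two and one do not involve $\beta$. The reason is that the relevant expectations can be written in terms of capacities, which are of the same order for a LERW as for a ball. This mechanism goes back to Lawler's computation of the third moment of the LERW escape probability \cite{La91,La99}, and a related summation over the merging point of two branches is used in \cite{Cai}. We do not determine $\dim\D_2$, which we expect to be $1+\beta$, nor the exact maximal multiplicity.

Our lower bounds use the method by which Barlow, Croydon and Kumagai \cite[Sections 3--5]{BCK21} found exceptional volumes and heat kernels in the planar UST. They steer the first branches of Wilson's algorithm through prescribed boxes, at a bounded cost per box, estimate the rest of the tree conditionally on these branches, and repeat the attempt until it succeeds. Here the prescribed shape is a tripod, and the conditional estimate bounds the number of other tripods near its centre. In place of the planar Beurling estimate we need to know that a LERW is easily hit by a random walk. Estimates of this kind are due to Sapozhnikov and Shiraishi \cite{SS}. We require one that covers all subpaths, under several measures, and derive it from a lemma of Lyons, Peres and Schramm \cite{LPS}.

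Section \ref{S2} contains these hitting estimates. In Section \ref{S3} we bound from above the probability of finding disjoint branches near a point, and in Section \ref{S4} we construct many points at which this happens. Section \ref{S5} passes to the limit and proves the results above. Constants $c,C$ may change from line to line. They may depend on the parameters $\eps,\theta,K$ below, but never on a scale or a domain.

\section{Loop-erased random walk estimates}\label{S2}

Distances and diameters in $\Z^3$ and $\R^3$ refer to the $\ell_\infty$ norm. Let $Q(z,r)=\{y\in\Z^3:|y-z|\le r\}$ and $Q(r)=Q(0,r)$. We write $\gamma_x$ for the \emph{branch} of $\U$ from $x$ to infinity. Let $S$ be a simple random walk, with law $P_y$ when started at $y$. Let $T_A$ be its hitting time of $A$, and $G_D$ its Green's function in $D$. We use the Harnack inequality and the following standard estimates \cite[Chapter 6]{LL}. If $u\ge1$ and $A\subseteq Q(z,u)$, then
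\begin{gather}
\Capa(A)\le\sum_{y\in A}P_y(S\text{ leaves }Q(z,2u)\text{ before returning to }A)\le Cu,\label{cap}\\
P_y(S\text{ hits }A\text{ before leaving }Q(z,2u))\ge c\Capa(A)/u,\qquad y\in Q(z,u).\label{hit}
\end{gather}
If $Q(z,u)\subseteq D$ and $y\notin Q(z,u)$, then stopping at the cube gives
\begin{equation}\label{green}
P_y(S\text{ hits }Q(z,u)\text{ before leaving }D)\ge cu\,G_D(y,z).
\end{equation}

We next recall some facts from \cite[Chapter 9]{LL}. A finite path $\omega$ has \emph{weight} $6^{-\len(\omega)}$. With $\m$ the random walk loop measure and $V\subseteq D$ finite, set
\[F_V(D)=\det(G_D(x,y))_{x,y\in V}=\exp\m\{\text{loops in $D$ that meet }V\}.\]
This increases with $D$, and $F_{V\cup V'}(D)=F_V(D)F_{V'}(D\setminus V)$ for disjoint $V,V'$. For a self-avoiding path $\eta$ that lies in $D$, except possibly for its endpoints, put
\[w_D(\eta)=6^{-\len(\eta)}F_{\eta\cap D}(D).\]
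This is invariant under reversal. It is the total weight of the paths $\omega$ with loop-erasure $\LE(\omega)=\eta$ that lie in $D$, with the same exception. Under the normalised weight, such an $\omega$ is obtained by inserting independent loops $\ell_i$ at the vertices $\eta_i\in D$. The loop $\ell_i$ lies in $D_i=D\setminus\{\eta_0,\dots,\eta_{i-1}\}$, and it stays in a set $A\ni\eta_i$ with probability
\begin{equation}\label{loop}
\exp\big(-\m\{\text{loops in $D_i$ through $\eta_i$ that leave }A\}\big).
\end{equation}
In Wilson's algorithm with root set $D^c$, the branches from given vertices form a given forest $f$ with probability $6^{-\#\{\text{edges of }f\}}F_{f\cap D}(D)$.

\begin{lemma}\label{Lloop}
If $u\ge1$ and $A\subseteq Q(z,u)$, then the loops that meet $A$ and leave $Q(z,2u)$ have $\m$-measure at most $C\Capa(A)/u$.
\end{lemma}
\begin{proof}
For $a,b\in A$, let $H(a,b)$ be the probability that the walk from $a$, after leaving $Q(z,2u)$, first hits $A$ at $b$. As matrices indexed by $A$, we have $G_{\Z^3}=G_{Q(z,2u)}+HG_{\Z^3}$. The measure in question is therefore $-\log\det(I-H)=\sum_n n^{-1}\tr H^n$. The row sums of $H$ are at most $p=\min\{1-c,C\Capa(A)/u\}$. By the Harnack inequality, all rows of $H^n$ are comparable. Hence $\tr H^n\le Cp^n$, and the claim follows.
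\end{proof}

For a path $\omega$, write $L_n=\LE(\omega[0,n])$. A \emph{$u$-block} is a time interval that starts at some time $\sigma$ and ends when $\omega$ first leaves $Q(\omega_\sigma,2u)$. It \emph{has a return} if it contains times $n<n'$ with $\omega_{n'}\in L_n$ and $|\omega_{n'}-\omega_n|\ge c_1u$. The constant $c_1$ is fixed by the next lemma.

\begin{lemma}\label{Lreturn}
There exist $c_0,c_1\in(0,1)$ and $u_0$ such that the following holds for all integers $u\ge u_0$. If any path $\omega[0,\sigma]$ is continued by a simple random walk, then the $u$-block starting at $\sigma$ has a return with probability at least $c_0$.
\end{lemma}
\begin{proof}
Let $x=\omega_\sigma$, and let $n$ be the first time after $\sigma$ at which $|\omega_n-x|=u$. Let $Y$ be an independent walk from $y\in Q(x,u/2)$, also stopped at distance $u$ from $x$. It meets $\omega[\sigma,n]$ with probability at least $c$, by the usual second moment bound \cite[Chapter 3]{La91}.

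We now use \cite[Lemma 4.1 and Remark 1.3]{LPS}. This says that, for independent transient or killed Markov chains $X,Y$ with the same transition probabilities, $Y$ meets the loop-erasure of any fixed initial path followed by $X$ with probability at least $2^{-8}P(X\cap Y\ne\emptyset)$. So $Y$ meets $L_n\cap Q(x,u)$ with probability at least $c$.

The average of $G_{\Z^3}(y,a)$ over $y\in Q(x,u/2)$ is at most $C/u$. Averaging over $y$ thus gives $E\Capa(L_n\cap Q(x,u))\ge cu$. Let $A=(L_n\cap Q(x,u))\setminus Q(\omega_n,c_1u)$. By subadditivity of capacity and \eqref{cap}, $E\Capa(A)\ge cu$ if $c_1$ is small. Finally, apply \eqref{hit} to the walk after time $n$.
\end{proof}

The idea of the next proof is that a subpath of small capacity is unlikely to carry large loops, whereas a random walk makes them at every opportunity.

\begin{proposition}\label{Pthin}
For every $K\ge1$ there exist $\chi\in(0,1)$ and $C$ such that the following holds for all $z\in\Z^3$ and $1\le t\le s$. Call a self-avoiding path \emph{$(z,t,s)$-thin} if it has a subpath $\lambda$ that meets both $Q(z,t)$ and $Q(z,s)^c$, and satisfies
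\[\max_{y\in Q(z,t)}P_y(S\text{ leaves $Q(z,s)$ before hitting }\lambda)>C(t/s)^\chi.\]
Then there is a set $\B$ of paths, closed under extension, with two properties.\\
(a) If all vertices of a path except perhaps the last lie outside $Q(z,s)$, then its continuation by a simple random walk enters $\B$ with probability at most $C(t/s)^{2K+2}$.\\
(b) If $\eta$ is thin then, for every $D$, the paths in $\B$ contribute at least a fraction $t/s$ of $w_D(\eta)$.
\end{proposition}
\begin{proof}
We will choose a large multiple $m$ of $20$, and then a small $\kappa>0$. Set $s_j=4^j\max\{t,C_0m\}$ with $C_0$ large, and $u_j=\lfloor s_j/m\rfloor$. Let $n$ be the largest integer with $4s_n\le s$. We may assume $n\ge1$, since otherwise $s/t$ is bounded and no path is thin for $C$ large.

For each $j\le n$, cut time into consecutive $u_j$-blocks, starting from time $0$. A \emph{$j$-run} is a sequence of $m/20$ consecutive blocks without a return, the first of which starts in $Q(z,4s_j)$. Let $\B$ consist of the paths that contain a $j$-run for more than half of the indices $j\le n$, with these runs occurring one after another in increasing or in decreasing order of $j$.

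By transience, after any stopping time the expected number of $u_j$-blocks that start in $Q(z,4s_j)$ is at most $Cm^3$. By Lemma \ref{Lreturn}, the expected number of subsequent $j$-runs is at most $\eps_m=Cm^3(1-c_0)^{m/20}$. The strong Markov property bounds the probability in (a) by $2\cdot2^n\eps_m^{n/2}$. This proves (a) once $m$ is large.

For (b), let $\lambda$ be a subpath of $\eta$ that meets $Q(z,t)$ and $Q(z,s)^c$. It has disjoint subpaths $\lambda_j\subseteq Q(z,2s_j)\setminus Q(z,s_j)$, $1\le j\le n$, of diameter at least $s_j/2$, which occur in increasing or decreasing order. Let $J=\{j:\Capa(\lambda_j)\le\kappa s_j\}$. If $\#J\le n/2$, then \eqref{hit}, applied at each $j\notin J$, shows that a walk from $Q(z,t)$ leaves $Q(z,s)$ before hitting $\lambda$ with probability at most $(1-c\kappa)^{n/2}$. We choose $\chi$ and $C$ so that this is at most $C(t/s)^\chi$. Thus, if $\eta$ is thin, we can take $\lambda$ with $\#J>n/2$.

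Let $j\in J$, and cover $\lambda_j$ by $Cm^3$ cubes of radius $c_1u_j/12$. By Lemma \ref{Lloop}, the loops that meet $\lambda_j$ and have diameter greater than $c_1u_j/3$ have measure at most $Cm^4\kappa$. Choose $\kappa$ so that this is at most $\log2$. By \eqref{loop}, with probability at least $2^{-n}\ge t/s$, every loop inserted on every $\lambda_j$, $j\in J$, has diameter less than $c_1u_j$.

On this event, consider the time interval in which $\omega$ traverses $\lambda_j$ and its loops. It contains at least $m/20$ consecutive $u_j$-blocks, all starting in $Q(z,4s_j)$. None has a return. Indeed, suppose that $k$ is a time in the loop $\ell_i$, and $\omega_{k'}\in L_k$ for some $k'>k$. Since $L_k\subseteq\{\eta_0,\dots,\eta_{i-1}\}\cup\ell_i$ and $\omega$ never revisits $\eta_0,\dots,\eta_{i-1}$, both $\omega_k$ and $\omega_{k'}$ lie on $\ell_i$. So they are less than $c_1u_j$ apart. Hence $\omega\in\B$.
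\end{proof}

Fix $R\ge1$ and $\theta\in(0,1]$. A \emph{lasso} in $D$ is a self-avoiding path $\eta$ that starts in $D^c$ and otherwise lies in $D$, together with a marked vertex $b\in\eta$ adjacent to its last vertex. We require the part of $\eta$ from $b$ onwards, called its \emph{cycle}, to lie in $Q(2R)$ and have diameter at least $\theta R$. Let $\W$ be any one of the following measures:
\begin{itemize}
\item[(A)] the law of the loop-erasure of a walk from any vertex, stopped on leaving any set $D$, and run forever if it does not leave;
\item[(B)] $R^{-1}w_D$ on the self-avoiding paths from $D^c$ to $D^c$ that meet $Q(R)$, where $D\supseteq Q(100R)$;
\item[(C)] $R^{-1}w_D$ on the lassos in $D$, where $D\supseteq Q(100R)$.
\end{itemize}

\begin{corollary}\label{Cthin}
The total mass of $\W$ is at most $C$, and $\W(\eta\text{ is $(z,t,s)$-thin})\le C(t/s)^K$. In cases (B) and (C) we assume here that $Q(z,s)\subseteq Q(50R)$.
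\end{corollary}
\begin{proof}
Case (A) is immediate from Proposition \ref{Pthin} when $D$ is finite. It follows for general $D$ by exhaustion.

For the other cases, split each path $\omega$ from $D^c$ at its first entrance to $Q(50R)$. By reversal and \eqref{cap},
\begin{equation}\label{enter}
\text{the initial pieces have total weight at most }CR.
\end{equation}
The remainder is a simple random walk, and so (B) follows from Proposition \ref{Pthin}.

In case (C), $w_D(\eta)/6$ is the weight of the paths whose last step erases the cycle of the given lasso. Let $\mathcal J$ be the number of cycles in $Q(2R)$ of diameter at least $\theta R$ that the walk erases. Cut time into blocks of diameter at most $\theta R/10$. Each such cycle contains steps from at least three blocks. Assign to it one of these other than the first and the last. All surviving steps of that block are erased with the cycle, so distinct cycles receive distinct blocks. The number of blocks that meet $Q(2R)$ has geometric tails, and hence $E\mathcal J^2\le C$. This bounds the total mass. The mass of the thin lassos is at most $C(s/t)\max E[\mathcal J1_\B]\le C(t/s)^K$, by the Cauchy--Schwarz inequality.
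\end{proof}

Now fix $\eps\in(0,1/4)$ as well. For $t\in\{1,2,4,\dots\}$ with $t\le2R$, a \emph{$t$-box} is a cube $Q(z,t)$ with $z\in t\Z^3$ that meets $Q(R)$. Its \emph{enlargement} is $Q(z,20t)$, which lies in $Q(50R)$. Sums over $t$ always run over these dyadic values. Let $N_t(A,B)$ be the number of $t$-boxes whose enlargements meet both $A$ and $B$. For a set $\lambda$, let $M(\lambda)$ be the least $M\ge1$ such that
\begin{equation}\label{absorb}
E_yN_t(S[0,T_\lambda],\lambda)\le M(R/t)^\eps\qquad\text{for all $y$ and $t$.}
\end{equation}
Let $M^*(\eta)$ be the supremum of $M(\lambda)$ over the subpaths $\lambda$ of $\eta$ of diameter at least $\theta R$.

\begin{lemma}\label{Labsorb}
We have $\W(M^*>M)\le CM^{-2}$, and so $\int M^*\,d\W\le C$.
\end{lemma}
\begin{proof}
Take $K=12/\eps$. For large $k$, put $s_t=kt(R/t)^{\eps/3}$. Suppose that $\eta$ is not $(z,20t,s_t)$-thin for any $t$-box $Q(z,t)$ with $s_t\le\theta R/4$. By Corollary \ref{Cthin}, this fails on a set of mass at most $C\sum_t(R/t)^3(t/s_t)^K\le Ck^{-6}$.

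Let $\lambda$ be a subpath of diameter at least $\theta R$, and suppose $s_t\le\theta R/4$. Whenever the walk enters an enlargement $Q(z,20t)$ that meets $\lambda$, it hits $\lambda$ before leaving $Q(z,s_t)$ with probability at least $1/2$. During one such attempt it meets at most $C(s_t/t)^3$ enlargements. So the left side of \eqref{absorb} is at most $C(s_t/t)^3=Ck^3(R/t)^\eps$. If $s_t>\theta R/4$, the total number of $t$-boxes obeys the same bound. Hence $M^*(\eta)\le Ck^3$.
\end{proof}

We finish with a filling-in lemma, proved by the chaining argument of \cite{Sch}.

\begin{lemma}\label{Lfill}
For each $\eps>0$ there exists $n$ with the following property. For every $R\ge1$ there is a set $X\subseteq Q(2R)$ of at most $n$ vertices such that, with probability at least $1-\eps$, every branch from $Q(R)$ meets $\bigcup_{x\in X}\gamma_x$ before leaving $Q(2R)$.
\end{lemma}
\begin{proof}
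Let $k_1$ be large. If $R\le2^{k_1}$, take $X=Q(R)$. Otherwise, for $k_1\le k\le k_2=\lceil\log_2R\rceil$, put
\[t_k=\lceil2^{-k}R\rceil,\quad s_k=2^{-k/2}R,\quad u_k=2^{-k/4}R,\quad X_k=t_k\Z^3\cap Q\Big(R+2\sum_{i\ge k}u_i\Big).\]
Let $\U_k$ be the union of the branches from $X_{k_1}\cup\dots\cup X_k$. By Corollary \ref{Cthin} with $K=8$, outside an event of probability $C2^{-k}$ no $\gamma_x$ with $x\in X_k$ is $(x,t_k,s_k)$-thin. In that case, a walk from $X_{k+1}$ that travels distance $u_k$ makes at least $c2^{k/4}$ attempts to hit $\U_k$, and each succeeds with conditional probability at least $1/2$.

By Wilson's algorithm and a union bound, with probability at least $1-\eps$, for all $k$ every branch from $X_{k+1}$ meets $\U_k$ within distance $u_k$ of its start. Every vertex of $\U_{k_2}\supseteq Q(R)$ is then joined to $\U_{k_1}$ by a path of diameter at most $2\sum_{k\ge k_1}u_k\le R$. Take $X=X_{k_1}$.
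\end{proof}

\section{Disjoint branches}\label{S3}

In this section we obtain the estimates behind the upper bounds on dimension. Assume $\theta\le1/2$. For a set $\lambda$ and a $t$-box $Q(z,t)$, define
\[h_t(z,\lambda)=1_{\{\lambda\cap Q(z,3t)\ne\emptyset\}}\max_{y\in Q(z,3t)}P_y\big(S\text{ leaves $Q(z,\theta R)$ before hitting }\lambda\setminus Q(z,3t)\big).\]

\begin{lemma}\label{Lcount}
Summing over $t$-boxes, $\sum_zh_t(z,\lambda)\le CM(\lambda)(R/t)^{1+\eps}$.
\end{lemma}
\begin{proof}
We may assume $t\le\theta R/200$, since otherwise there are boundedly many boxes. It is enough to sum over the centres $z$ in one cube $Q(x,\theta R/8)$. Put $Q^*=Q(x,\theta R/2)\subseteq Q(z,\theta R)$.

Decompose the walk at its last visit to $Q(z,6t)$ before it leaves $Q^*$, and reverse the final piece. The Green's function from $Q(z,3t)$ to the boundary of $Q(z,6t)$ is at most $C/t$. So the probability defining $h_t$ is at most $C/t$ times the weight of the paths that start outside $Q^*$, then stay in $Q^*\setminus\lambda$, and end on first reaching $Q(z,6t)$.

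Split these paths at their first entrance to $Q(x,\theta R/4)$. By \eqref{cap}, the initial pieces have total weight at most $CR$. After that, the sum over $z$ counts boxes near $\lambda$ that a simple random walk approaches before time $T_\lambda$. Now use \eqref{absorb}.
\end{proof}

For $z\in Q(R)$ and $\mathbf x=(x_1,x_2,x_3)\in Q(z,r)^3$, let $E(z,\mathbf x)$ be the event that
\begin{itemize}
\item $\gamma_{x_1}$ and $\gamma_{x_2}$ merge at a vertex $b$ before either leaves $Q(R)$, and $\gamma_b$ avoids $Q(z,2\theta R)$;
\item $\gamma_{x_3}$ leaves $Q(z,2\theta R)$ before meeting $\gamma_{x_1}\cup\gamma_{x_2}$.
\end{itemize}

\begin{proposition}\label{Pthree}
For integers $1\le r\le R$,
\[\sum_{z\in r\Z^3\cap Q(R)}\max_{\mathbf x}\P(E(z,\mathbf x))\le C(R/r)^{2+2\eps}.\]
\end{proposition}
\begin{proof}
We join the first two branches near $z$ to form a lasso, and apply Lemma \ref{Lcount} to its cycle. By Wilson's algorithm, it is enough to give a bound for the wired UST of a large box $\Lambda\supseteq Q(100R)$ that is uniform in $\Lambda$.

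Let $N=\lceil2/\eps\rceil$ and $a=(\theta R/8r)^{1/N}$, and put $r_j=2ra^j$, so that $r_N=\theta R/4$. We may assume $a\ge8$, since otherwise $R/r$ is bounded. For $0\le j<N$, say that a path \emph{backtracks at $j$} if it visits $Q(z,r_j)$ after being outside $Q(z,r_{j+1})$. A simple random walk backtracks at all indices in a set $J$ with probability at most $Ca^{-\#J}$. To see this, note that it makes passages from $Q(z,r_{j+1}/2)^c$ to $Q(z,r_j)$, $j\in J$, during disjoint time intervals. Then sum over their order and use the strong Markov property.

If at every $j$ one of $\gamma_{x_1},\gamma_{x_2}$ backtracks before $b$, then so does one of the two walks that generate them. This has probability at most $Ca^{-N}\le Cr/R$, and contributes at most $C(R/r)^2$ to the sum. Otherwise, let $j$ be the first index at which neither backtracks, and call the corresponding part of the event $E_j$.

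For $i=1,2$, let $v_i$ be the last vertex of $\gamma_{x_i}$ in $Q(z,r_j)$, and let $\omega_i$ be the part of $\gamma_{x_i}$ from $x_i$ to $v_i$. Then $\omega_i\subseteq Q(z,r_{j+1})$, and at each index below $j$ one of $\omega_1,\omega_2$ backtracks. Let $\lambda_1$ be the rest of $\gamma_{x_1}$, and $\lambda_2$ the part of $\gamma_{x_2}$ from $v_2$ to $b$. Write
\[V=((\lambda_1\cup\lambda_2)\cap\Lambda)\setminus\{v_1,v_2\},\qquad W(\lambda_1,\lambda_2)=6^{-\len(\lambda_1)-\len(\lambda_2)}F_V(\Lambda),\]
and $D=Q(z,2r_{j+1})\setminus V$. Note that $Q(z,r_j)\subseteq D$. The probability of a given configuration of the two branches is at most
\[W(\lambda_1,\lambda_2)\,w_{\Lambda\setminus V}(\omega_1)\,w_{\Lambda\setminus V}(\omega_2)\le CW(\lambda_1,\lambda_2)\,w_D(\omega_1)\,w_D(\omega_2),\]
where the inequality is Lemma \ref{Lloop}.

We now sum over $\omega_1,\omega_2$. The starting points $x_i$ lie in $Q(z,r_j/2)$, and the backtracks at indices below $j$ end there. On this cube $G_D(\cdot,v_i)$ is comparable to $G_D(z,v_i)$, by the Harnack inequality. Hence
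\[\sum_{\omega_1,\omega_2}w_D(\omega_1)w_D(\omega_2)\le Ca^{-j}G_D(z,v_1)G_D(z,v_2).\]
By \eqref{green} and the Harnack inequality again,
\[cr_jG_D(z,v_1)G_D(z,v_2)\le G_D(v_1,v_2)\le\sum_\kappa w_{\Lambda\setminus V}(\kappa),\]
where $\kappa$ runs over the self-avoiding paths from $v_1$ to $v_2$ in $D$.

The reversal of $\lambda_1$, followed by $\kappa$, and then by $\lambda_2$ without its last step, is a lasso $\eta$ in $\Lambda$ with marked vertex $b$. Its weight is $w_\Lambda(\eta)=6W(\lambda_1,\lambda_2)w_{\Lambda\setminus V}(\kappa)$. Given $z$ and $j$, the lasso determines $\lambda_1,\kappa,\lambda_2$, because $v_1$ and $v_2$ are its first and last vertices in $Q(z,r_j)$.

Take $t$ dyadic with $r_{j+1}\le t<2r_{j+1}$, and a $t$-box $Q(z',t)$ containing $z$. The cycle $\mathcal C(\eta)$ meets $Q(z',3t)$, and its part outside this cube lies in $V$. The walk from $x_3$ must leave $Q(z',\theta R)$ before hitting $V$. Therefore
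\[\max_{\mathbf x}\P(E_j)\le\frac{Ca^{-j}}{r_j}\sum_{\text{lassos }\eta}w_\Lambda(\eta)\,h_t(z',\mathcal C(\eta)).\]
Each $t$-box contains at most $C(t/r)^3$ of the points $z$. By Lemma \ref{Lcount}, and Lemma \ref{Labsorb} in case (C), the sum over $z$ is at most
\[C\frac r{r_j^2}\Big(\frac tr\Big)^3R\Big(\frac Rt\Big)^{1+\eps}\le Ca^2\Big(\frac Rr\Big)^{2+\eps}.\]
Since $a^2\le(R/r)^\eps$, summing over $j$ completes the proof.
\end{proof}

\section{Prescribing branches}\label{S4}

We turn to the lower bounds. Let $R$ be a large integer. A vertex $z\in Q(x,R)$ is a \emph{triple vertex} if it has lattice neighbours $z',z''$ such that the three paths in $\U$ between $z,z',z''$ all have diameter at least $R$. It is a \emph{contact vertex} if it lies on the branch from $x-2Re_1$, and has a lattice neighbour $z'$ such that the path in $\U$ from $z$ to $z'$ has diameter at least $R$. For a measure $\nu$, put
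\[I_q(\nu)=\sum_{y,z}\nu(y)\nu(z)\Big(\frac R{1+|y-z|}\Big)^q.\]
Fix either $q\in(0,2)$ and the triple vertices, or $q\in(0,1)$ and the contact vertices. Let $\G(x,R)$ be the event that these vertices carry a probability measure with $I_q\le C_q$. It is determined by the branches from $Q(x,2R)$.

\begin{proposition}\label{Plower}
There exist $L$, $C_q$ and $p>0$ such that the following holds for all large $R$. Condition on the branches from any finite set of vertices. If they avoid $Q(x,2LR)$, then $\G(x,R)$ has conditional probability at least $p$.
\end{proposition}

The second moment estimates in the proof use the following bound.

\begin{lemma}\label{Lcond}
Let $u\le2R$ be dyadic, let $A\subseteq Q(z,u)\cap Q(R)$, and let $B$ be disjoint from $A$. Then
\[\sum_{y\in A}P_y(S\text{ hits $B$ or leaves $Q(z,2u)$ before returning to }A)\le Cu+C\sum_{t\le u}tN_t(A,B).\]
\end{lemma}
\begin{proof}
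This is trivial for $u<4$. Otherwise, assign to $y\in A$ the largest dyadic $t\le u/4$ with $4t\le\mathrm{dist}(y,B)$, and a $t$-box $Q(z',t)$ containing $y$. The walk must leave $Q(z',2t)$ before returning to $A$, so by \eqref{cap} each box contributes at most $Ct$. Boundedly many boxes have $t=u/4$. Every other box that is used has an enlargement that meets $B$. The points $y$ with $\mathrm{dist}(y,B)<4$ number at most $CN_1(A,B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plower}]
Take $x=0$ and $\theta=1$, and let $\eps$ be small in terms of $q$.

\medskip\noindent\emph{Step 1: three targets.}
Let $a_1=-LRe_1$, $a_2=LRe_1$ and $a_3=LRe_2$. Let $\Gamma$ be the union of the given branches with those from $a_1,a_2,a_3$. Choose $L$ large and $\theta_0$ small. By transience and Corollary \ref{Cthin}, the following holds with conditional probability at least $1/2$: the set $\Gamma$ avoids $Q(100R)$, and for each $i$ a walk from any point of $Q(a_i,\theta_0R)$ hits $\Gamma$ before leaving $Q(a_i,R/10)$ with probability at least $1/2$. We condition on such a $\Gamma$, and put $D=\Gamma^c$. The \emph{leg} of a vertex is its branch stopped on hitting $\Gamma$.

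Let $y_0=\lfloor R/2\rfloor e_2$. Let the tubes $H_1,H_2,H_3$ be the $R/10$-neighbourhoods of the segments $[0,a_1]$, $[0,a_2]$, $[y_0,a_3]$, and put $H=H_1\cup H_2$. Note that $H_3$ is disjoint from $H$. A walk started within $R/20$ of one of these segments can be steered to $Q(a_i,\theta_0R)$ through a bounded number of boxes in its tube, at a constant cost per box. Thus
\begin{equation}\label{steer}
\text{such a walk hits $\Gamma$ before leaving its tube with probability at least $c$.}
\end{equation}

\medskip\noindent\emph{Step 2: a path through $H$ is easy to attach to.}
For a path $\zeta$ and $z\in\zeta\cap Q(R)$, let $e_\zeta(z)$ be the probability that the walk from $z$ hits $\Gamma\setminus\zeta$ before returning to $\zeta$. Put $e(\zeta)=\sum_{z\in\zeta\cap Q(R)}e_\zeta(z)$. By \eqref{cap}, $e(\zeta)\le CR$.

Take $K=4$ and $t_1=\lceil\theta_1R\rceil$, with $\theta_1$ small. Call $\zeta$ \emph{good} if it lies in $H$, meets $Q(R/10)$, ends on $\Gamma$, and is not $(z,t_1,R/2)$-thin for any $z\in t_1\Z^3\cap Q(R/2)$. By Corollary \ref{Cthin}, the last condition excludes a set of $\W$-mass $O(\theta_1)$. We claim that
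\begin{equation}\label{attach}
e(\zeta)\ge c(\theta_1)R\qquad\text{for good }\zeta.
\end{equation}
A walk from $y_0$ can be steered within $Q(R)$ to one of the cubes $Q(z,t_1)$ that meet $\zeta\cap Q(R/10)$. It then hits $\zeta$ before leaving $Q(R)$ with probability at least $1/2$. So its first visit to $\zeta\cup\Gamma$ is in $\zeta\cap Q(R)$ with probability at least $c(\theta_1)$. On the other hand, \eqref{steer} for $H_3$, followed by \eqref{green} in $D\setminus\zeta$ and reversal, gives
\begin{align*}
e_\zeta(z)&\ge cP_z(S\text{ hits $Q(y_0,R/20)$ before returning to }\zeta\cup\Gamma)\\
&\ge cR\,P_{y_0}(S\text{ first hits $\zeta\cup\Gamma$ at }z).
\end{align*}
Summing over $z$ proves \eqref{attach}.

We record one more consequence of reversal. Let $\eta$ range over the self-avoiding paths in $D\setminus\zeta$ that start next to $\zeta\cap Q(R)$ and end on $\Gamma\setminus\zeta$. The reversal of $\eta$ is the loop-erasure of a path from $\Gamma$ that has not yet hit $\zeta$. So \eqref{enter} and \eqref{absorb} give
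\begin{equation}\label{third}
\sum_\eta w_{D\setminus\zeta}(\eta)\le CR,\qquad\sum_\eta w_{D\setminus\zeta}(\eta)N_t(\eta,\zeta)\le CRM(\zeta)(R/t)^\eps.
\end{equation}

\medskip\noindent\emph{Step 3: contact vertices.}
Let $\zeta$ be the leg of $-2Re_1$. Steer the walk that generates it along the $R/10$-neighbourhood of $[-2Re_1,a_2]$. With probability at least $c$, the leg lies in $H$ and crosses the plane through $0$ orthogonal to $e_1$. Taking $\theta_1$ small and $M$ large, we see from Lemma \ref{Labsorb} that with probability at least $c/2$ it is good and has $M(\zeta)\le M$. Condition on such a $\zeta$.

Consider the pairs $(z,z')$ of neighbours such that $z\in\zeta\cap Q(R)$ and the leg $\eta$ of $z'$ is disjoint from $\zeta$. Each such $z$ is a contact vertex. The expected number of pairs is $6e(\zeta)\ge cR$. Given one pair and its leg $\eta$, Wilson's algorithm and Lemma \ref{Lcond} bound the expected number of pairs $(y,y')$ with $|y-z|\le s$ by
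\[Cs+C\sum_{t\le s}tN_t(\eta,\zeta).\]
By \eqref{third}, the expected number of couples of pairs within distance $s$ is therefore at most $CR^2(s/R)^{1-\eps}$, for dyadic $s\le2R$.

Let $\nu$ put mass $1/R$ at $z$ for each pair. Its expected total mass is at least $c$. Summing over $s$ shows that $EI_q(\nu)\le C$ when $q<1-\eps$. The square of the total mass is at most $CI_q(\nu)$. By the Paley--Zygmund and Markov inequalities, with probability bounded below the total mass is at least $c/2$ and the energy is at most $C'$. Normalising $\nu$ proves the proposition for contact vertices.

\medskip\noindent\emph{Step 4: the mean number of tripods.}
Return to the conditioning of Step 1. A \emph{tripod} is a triple $(z,z',z'')$, with $z\in Q(R)$ and $z',z''$ neighbours of $z$, whose legs $\eta_0,\eta_1,\eta_2$ are pairwise disjoint. Its centre $z$ is a triple vertex. Joining $\eta_1$ to $\eta_0$ by the edge $z'z$ gives a path $\zeta_1$ from $\Gamma$ to $\Gamma$. Define $\zeta_2$ from $\eta_2$ and $\eta_0$ in the same way. The probability of given legs is $6w_D(\zeta_1)w_{D\setminus\zeta_1}(\eta_2)$. Hence the expected number of tripods is
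\begin{equation}\label{mean}
36\sum_\zeta w_D(\zeta)e(\zeta),
\end{equation}
where $\zeta$ runs over the paths in case (B).

Let $\Omega$ be the set of all paths in $H$ from $\Gamma\cap H_1$ to $\Gamma\cap H_2$ whose other vertices lie in $D$. Let $v(\omega)$ be the number of visits of $\omega$ to $Q(R/20)$. Splitting at a visit and using \eqref{steer} twice, we find that the weighted sum of $v$ over $\Omega$ is at least $cR^3$. The weighted sum of $v^2$ is at most $2\sum_{y,y'\in Q(R)}G_{\Z^3}(y,y')\le CR^5$. By the Cauchy--Schwarz inequality, $\Omega$ has weight at least $cR$.

The loop-erasure of each $\omega\in\Omega$ lies in $H$ and meets $Q(R/10)$. So, for $\theta_1$ small, the good paths have $w_D$-weight at least $cR$. By \eqref{attach}, the sum \eqref{mean} is at least $cR^2$.

Call a tripod \emph{regular} if $M^*(\zeta_1),M^*(\zeta_2)\le M$. By Lemma \ref{Labsorb}, the bound $e(\zeta)\le CR$, and the symmetry between $z'$ and $z''$, the expected number of irregular tripods is at most $CM^{-2}R^2$. Fix $M$ so large that the expected number of regular tripods is at least $cR^2$.

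\medskip\noindent\emph{Step 5: tripods near a given one.}
Condition on the legs $\eta_0,\eta_1,\eta_2$ of a regular tripod with centre $z$. Each has $M(\eta_i)\le M$. Put $D'=D\setminus(\eta_0\cup\eta_1\cup\eta_2)$. We show that, for dyadic $s\le2R$, the expected number of tripods $(y,y',y'')$ with $|y-z|\le s$ is at most
\begin{equation}\label{near}
C\sum_{u\le s}u^2(R/u)^\eps\sum_{i<j}N_u(\eta_i,\eta_j).
\end{equation}

Let $d_2(y)\le s+1$ be the distance from $y$ to the second nearest of the three legs. The points with $d_2(y)<8$ are covered by the term $u=1$. For any other $y$, choose a dyadic $u$ with $8u\le d_2(y)<16u$, and a $u$-box $Q(x',u)$ containing $y$. Its enlargement meets two of the legs, while $Q(x',4u)$ misses $\Gamma$ and meets at most one leg. Denote that leg by $\eta_i$, choosing $i$ arbitrarily if there is none. It suffices to show that each such box contributes at most $Cu^2(R/u)^\eps$.

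At most one of the legs of $y,y',y''$ meets $\eta_i$, since they are disjoint. If one of these three vertices lies on $\eta_i$, then a neighbour of it has a leg that leaves $Q(x',4u)$ without meeting $\eta_i$. By \eqref{cap}, such tripods contribute at most $Cu$.

Otherwise, stop the three legs on leaving $D'$. Together with the edges $yy'$ and $yy''$, they form three arms from $y$, at least two of which end outside $\eta_i$. Join two such arms into a path $\zeta$ through $y$. Its endpoints lie outside $Q(x',4u)$, and it avoids $\eta_i$. Put $A_\zeta=\zeta\cap Q(x',u)\cap Q(R)$. Summing over the remaining arm as in \eqref{mean}, and using Lemma \ref{Lcond}, we bound the contribution by
\[C\sum_{\zeta:\,A_\zeta\ne\emptyset}w_{D'}(\zeta)\Big(u+\sum_{t\le u}tN_t(A_\zeta,\eta_i)\Big).\]
Write $w_{D'}(\zeta)$ as a sum over the paths with loop-erasure $\zeta$, and split these at their first entrance to $Q(x',u)$. By \eqref{cap}, the initial pieces have total weight at most $Cu$. The remainder is a random walk that has not hit $\eta_i$, so \eqref{absorb} applies. The last display is thus at most
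\[Cu\Big(u+M\sum_{t\le u}t(R/t)^\eps\Big)\le Cu^2(R/u)^\eps.\]
This proves \eqref{near}.

\medskip\noindent\emph{Step 6: conclusion.}
We have $\sum_{i<j}N_u(\eta_i,\eta_j)\le2N_u(\eta_2,\zeta_1)+N_u(\eta_1,\zeta_2)$. By \eqref{third}, and since the paths in case (B) have total $w_D$-weight at most $CR$, the expected sum of this quantity over all regular tripods is at most $CR^2(R/u)^\eps$. So \eqref{near} shows that the expected number of couples of regular tripods with centres within distance $s$ is at most $CR^4(s/R)^{2-2\eps}$.

Let $\nu$ put mass $R^{-2}$ at the centre of each regular tripod. Its expected total mass is at least $c$, and $EI_q(\nu)\le C$ when $q<2-2\eps$. We conclude as in Step 3.
\end{proof}

Repeating the attempt turns a positive probability into a high one.

\begin{corollary}\label{Clower}
Let $O\subseteq\R^3$ be non-empty and open, and let $\eps>0$. There exist $r>0$ and finitely many points $x_1,\dots,x_m$, whose closed $r$-neighbourhoods lie in $O$, such that for all small $\delta$, with probability at least $1-\eps$ one of the events $\G(\lfloor x_i/\delta\rfloor,\lfloor r/\delta\rfloor)$ occurs.
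\end{corollary}
\begin{proof}
Choose $m$ with $(1-p)^m\le\eps/2$, and consider $m$ lattice points at mutual distance at least $L'R$. Apply Lemma \ref{Lfill}, with error $\eps'$, to the cube of radius $2R$ about each. The probability that some branch from one of these cubes comes within $2LR$ of another of the points is at most $m^2(\eps'+Cn(\eps')L/L')$. This is at most $\eps/2$ if $\eps'$ is small and then $L'$ is large.

Now reveal the branches from the cubes in turn. By Proposition \ref{Plower}, all $m$ attempts fail with probability at most $\eps$. Finally, take $r$ so small that $m$ points at mutual distance $2L'r$ fit in $O$ with their neighbourhoods.
\end{proof}

\section{Scaling limits}\label{S5}

We use two inputs from \cite{ACHS} besides convergence. First, by \cite[Theorem 1.6]{ACHS}, almost surely $\T$ is one-ended, $\phi$ is not constant on any non-trivial arc, and
\begin{equation}\label{vol}
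a^{3/\beta}(\log a^{-1})^{-C}\le\mu(B_\T(p,a))\le a^{3/\beta}(\log a^{-1})^{C}
\end{equation}
for all small $a$, uniformly over $p$ in bounded sets. Second, by \cite[Proposition 6.1]{ACHS}, the intrinsic balls of $\U$ satisfy
\begin{equation}\label{ball}
\P\big(B_\U(0,\lambda^{-1}R^\beta)\not\subseteq Q(R)\big)\le C\exp(-c\lambda^{c}),\qquad\lambda,R\ge1.
\end{equation}

By Skorokhod's theorem, we can take copies $\U_n$ of $\U$, with meshes $\delta_n\to0$, that converge almost surely to $\T$. The rescaled trees and $\T$ then embed isometrically in a common space. In this space bounded parts converge in the Hausdorff sense, the measures converge vaguely, and $\delta_nx_n\to\phi(p)$ whenever $x_n\to p$. Geodesics converge as well. Since $\T$ is one-ended, $\gamma_{x_n}$ converges locally uniformly to the unique ray from $p$. We call $q$ a \emph{descendant} of $p$ if $q\ne p$ and the ray from $q$ contains $p$. The trunk consists of the points that have a descendant.

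\begin{lemma}\label{Lproper}
The coupling can be chosen so that, almost surely, for every $k$,
\[\sup_n\max_{x\in Q(k/\delta_n)}\delta_n^\beta d_{\U_n}(0,x)<\infty.\]
Consequently $\phi$ is surjective, and preimages of compact sets are compact.
\end{lemma}
\begin{proof}
Let $\pi(x)$ be the vertex at which $\gamma_x$ meets $\gamma_0$. By Lemma \ref{Lfill} and Corollary \ref{Cthin}, $\pi(Q(R))\subseteq Q(\lambda R)$ with probability tending to one as $\lambda\to\infty$, uniformly in $R$. By transience, $\gamma_0$ is unlikely to return to $Q(\lambda R)$ after leaving $Q(\lambda^2R)$. Its length up to the first exit from a cube of radius $s$ has mean at most $Cs^\beta$, by \cite[Corollary 1.3]{LS} and \cite[Corollary 4.5]{Mas}. Hence the variables $R^{-\beta}\max_{x\in Q(R)}d_\U(0,\pi(x))$ are tight.

Passing to a subsequence, we may include these variables, for $R=k/\delta_n$, in the Skorokhod representation. Suppose the claimed bound failed along vertices $x_n$. The paths from $\pi(x_n)$ to $x_n$, and from $\pi(x_n)$ to infinity, would then have subsequential limits that are two rays with only their starting point in common. This contradicts one-endedness. The last statement follows by approximating points of $\R^3$ and of $\T$ by vertices.
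\end{proof}

From now on, lattice distances are multiplied by $\delta_n$. The \emph{volume} of a set of $k$-tuples of vertices is $\delta_n^{3k}$ times its cardinality.

\begin{lemma}\label{Lsample}
Almost surely, the following holds for every $\eps>0$, every $p\in\T$ and all small $r$. There is a radius $a$, tending to zero with $r$, such that for large $n$ the set $V_n(p,r)$ of vertices within distance $a$ of $p$ in the common space has volume at least $r^{3+\eps}$, and lies within spatial distance $r$ of $\phi(p)$.
\end{lemma}
\begin{proof}
By \eqref{vol}, it suffices to show that $\phi$ is locally H\"older continuous with every exponent $h<1/\beta$. Call a vertex \emph{bad} if its rescaled intrinsic ball of radius $3a$ reaches spatial distance $a^h$ from it. By \eqref{ball}, the bad vertices in a fixed cube have expected volume at most $C\exp(-a^{-c})$. By Fatou's lemma and the Borel--Cantelli lemma, the lower limit in $n$ of this volume is at most $a^{1+3/\beta}$ for all small dyadic $a$. So, by \eqref{vol}, for infinitely many $n$ there is a vertex within distance $2a$ of $p$ that is not bad. Hence $\phi(B_\T(p,a/2))$ has diameter at most $2a^h$.
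\end{proof}

The upper bounds all follow one scheme. A configuration in $\T$ forces a lower bound on the volume of the tuples for which some event occurs in $\U_n$, for all small $r$ and then all large $n$. We compare this with the expected volume by Fatou's lemma. The configuration will involve parameters, such as a bounding radius $R$, a separation $\theta$ and a threshold for $r$. It is always enough to treat countably many values of these, so we regard them as fixed.

Let $\chi$ be the exponent of Proposition \ref{Pthin} for $K=4$. Corollary \ref{Cthin} and a union bound over $O(r^{-3})$ cubes show that, for each $x$, outside an event of probability $O(r)$,
\begin{equation}\label{catch}
P_y(S\text{ moves distance $\theta$ before hitting }\gamma_x)\le Cr^\chi
\end{equation}
for every $y\in Q(R)$ within distance $4r$ of $\gamma_x$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Suppose $p_1\ne p_2$ are trunk points with the same image. Label them so that $p_2$ is not on the ray from $p_1$. Choose descendants $q_i$ of $p_i$, and a point $p_2'$ beyond $p_2$ on its ray, so that the arc $[q_2,p_2']$ is disjoint from the ray from $q_1$. The image of $[p_2,p_2']$ has positive diameter. Take $x_1,x_2$ in small fixed neighbourhoods of $q_1,q_2$. For each $r$ and all large $n$, the branch $\gamma_{x_2}$ comes within $r$ of $\gamma_{x_1}$, and then covers a diameter of at least $2\theta$ before meeting it. These pairs have volume bounded below independently of $r$. By Wilson's algorithm and \eqref{catch}, the expected volume of such pairs in $Q(R)$ is $O(r^\chi)$. So the configuration has probability zero.

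Now let $p$ have degree at least three. Choose descendants $q_1,q_2\in\T^\circ$ of $p$ in different components of $\T\setminus\{p\}$. For $x_1,x_2$ in small fixed neighbourhoods of these, the branches merge at a vertex $b$ that converges to $p$.

If $p$ has degree at least four, choose a descendant $q_3$ in a further component with $\phi(q_3)\ne\phi(p)$. For $x_3$ near $q_3$, the walk that generates $\gamma_{x_3}$ starts at distance at least $\theta$ from $b$ and comes within $r$ of $b$. Given the first two branches, this has probability $O(r)$. So this configuration also has probability zero.

Finally, suppose $\phi(q)=\phi(p)$ with $q\ne p$. By the first paragraph $q$ is a leaf, so it is not on the ray from $q_1$. Every $y\in V_n(q,r)$ is within $2r$ of $b$, and its branch moves distance $\theta$ before meeting $\gamma_{x_1}$. By Lemma \ref{Lsample}, the triples $(x_1,x_2,y)$ with these properties have volume at least $cr^{3+\chi/2}$. By \eqref{catch}, their expected volume is $O(r^{3+\chi})$. Again the probability is zero.
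\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b) and Corollary \ref{C1}]
By part (a), each point of $\phi(\T^\circ)\cap\D_2$ has the form $\phi(p)=\phi(q)$, with $p\in\T^\circ$ and $q$ a leaf. Take $x$ in a small fixed neighbourhood of a trunk point descended from $p$, and $y\in V_n(q,r)$. Then $\gamma_x$ passes within $r$ of $\phi(p)$, and $\gamma_y$ moves a distance bounded below before meeting $\gamma_x$.

Apply Lemmas \ref{Lcount} and \ref{Labsorb} to $\gamma_x$, with $t$ of order $r$. The expected volume of all such pairs $(x,y)$ is at most $Cr^3r^{-1-\eps}$. On the other hand, $N$ points of the set that are $10r$ apart produce volume at least $cNr^{3+\eps}$. By Fatou's lemma, Markov's inequality and the Borel--Cantelli lemma, $N\le r^{-1-3\eps}$ for all small dyadic $r$. Hence the dimension is at most one.

For the lower bound, fix $q<1$ and apply Corollary \ref{Clower} to contact vertices. With probability at least $1-\eps$, one of its events occurs for infinitely many $n$. Along a subsequence, the corresponding measures converge weakly to a probability measure supported in $O$. It has finite $q$-energy, by lower semicontinuity.

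Each point of its support is a limit of contact vertices $z_n$, with neighbours $z_n'$. By Lemma \ref{Lproper}, we may assume that $z_n\to p$ and $z_n'\to p'$ in $\T$. Then $\phi(p)=\phi(p')$. Also $p\ne p'$, since the arc between them has an image of diameter at least $r$. Moreover, $p$ lies on the ray from a point whose image is at distance at least $r$ from $\phi(p)$, so $p\in\T^\circ$. The energy method gives $\dim(\phi(\T^\circ)\cap\D_2\cap O)\ge q$. Let $\eps\to0$ and $q\to1$, and let $O$ run through a countable base.

For the corollary, take such $p$ and $p'$. The arc $[p,p')$ lies in $\T^\circ$, so $\phi$ is injective on it, and $\phi(p')=\phi(p)$. Thus $\phi([p,p'])$ is a simple closed curve in $\phi(\T^\circ)$ that meets $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) The lower bound follows exactly as above, from Corollary \ref{Clower} for triple vertices. The three vertices converge to three distinct points with the same image.

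For the upper bound, Theorem \ref{T2}(b) allows us to consider only points $z_0\in\D_3\setminus\phi(\T^\circ)$. Three preimages $p_1,p_2,p_3$ of $z_0$ are then leaves. The rays from $p_1$ and $p_2$ merge at a trunk point. The image of the ray from that point is closed, by Lemma \ref{Lproper}, and does not contain $z_0$. The ray from $p_3$ has an initial arc disjoint from the other two rays.

It follows that, for suitable $R$ and $\theta$, small $r$ and large $n$, the event $E(z,\mathbf x)$ holds for all $x_i\in V_n(p_i,r)$. Here $z$ is the point nearest to $z_0$ in a grid of spacing about $2r$. Lemma \ref{Lproper} ensures that the distant part of $\gamma_b$ stays away from $z$. So $N$ such points $z_0$ that are $10r$ apart produce volume at least $Nr^{9+3\eps}$. By Proposition \ref{Pthree}, the expected volume is at most $Cr^9r^{-2-2\eps}$. As before, $N\le r^{-2-6\eps}$ for all small dyadic $r$, and so $\dim\D_3\le2$.

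(b) If $z_0\notin\phi(\T^\circ)$ has a fourth preimage, then in addition a fourth branch starts near $z$ and moves a distance bounded below before meeting $\gamma_{x_1}$. Generate it last. By Corollary \ref{Cthin}, the probability of the combined event is at most $Cr^\chi\P(E(z,\mathbf x))+Cr^4$. The argument for (a) now gives $\dim\D_4\le2-\chi$, since the points on the trunk have dimension at most $1<2-\chi$.

We prove density by a topological argument. By \eqref{vol}, arcs of $\T$ have measure zero, because $3/\beta>1$, while balls have positive measure. So every non-trivial arc contains a point of degree three.

Let $I\subseteq\R^3$ be a closed cube and let $a\in(0,1)$. Take a closed ball of $\T$ that contains the $3$-neighbourhood of the compact set $\phi^{-1}(I)$. In the subtree spanned by a finite $a$-net of this ball, choose a finite set $F$ of points of degree three that meets every arc of length $a$. Every arc of length $3a$ in the ball has its middle third in this subtree, and so meets $F$.

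The set $\T\setminus F$ has finitely many components. Those whose closures meet $\phi^{-1}(I)$ have diameter at most $6a$. Since $\phi$ is surjective, the images of these closures cover $I$. For small $a$, none of the images meets two opposite faces of $I$. By Lebesgue's covering theorem \cite[Chapter IV]{HW}, some $z\in I$ lies in at least four of them. If $z=\phi(p)$ with $p\in F$, then by Theorem \ref{T2}(a) the point $p$ is its only preimage, and $p$ lies in the closures of only three components. So $z\notin\phi(F)$. Hence $z$ has preimages in four different components, and $z\in\D_4$.

(c) Suppose $p_1,\dots,p_k$ are distinct and have the same image. Order them so that $p_i$ is not on the ray from $p_j$ for any $j<i$. For $x_i\in V_n(p_i,r)$, each $\gamma_{x_i}$ with $i\ge2$ then moves distance $\theta$ before meeting any earlier branch. By Wilson's algorithm and Corollary \ref{Cthin}, this has probability at most $Cr^4+(Cr^\chi)^{k-1}$ for given $x_1,\dots,x_k$ within $2r$ of one another.

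Take $k=k_0=1+\lceil4/\chi\rceil$. The expected volume of these $k$-tuples in $Q(R)$ is $O(r^{3(k-1)+4})=O(r^{3k+1})$. The configuration forces volume at least $r^{3k+k\eps}$ for every $\eps>0$, and so it has probability zero.
\end{proof}

\end{document}
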